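\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zloc}{\mathbb{Z}_{(p)}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rset}{r_{\rm set}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{On the determination of sets by their higher correlations in finite $p$-groups}
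\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-deck of a subset $E$ of a finite group $G$ records, for each pattern of at most $k$ points, how many of its translates lie in $E$. How large must $k$ be for the $k$-deck to determine $E$ up to translation? In abelian groups the answer is governed by the rank. Beyond them, the known bounds grow with the order or with the derived length of the group.
We prove that in a $p$-group of rank $d$ every subset, and every nonnegative rational-valued function, is determined by its $(6d)^{5d}$-deck, whatever the prime and the order of the group. Since $k\ge\lfloor d/2\rfloor$ is necessary, a single $k$ works for a family of $p$-groups if and only if the family has bounded rank. The same equivalence holds for arbitrary finite groups whose orders involve a fixed finite set of primes. We also obtain a combinatorial characterization of $p$-adic analytic pro-$p$ groups.
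\end{abstract}

\section{Introduction to the problem and results}\label{sec:intro}

Let $G$ be a finite group, not necessarily abelian. The \emph{$k$-deck}, or correlation of order $k$, of a function $f:G\to\R$ is
$$
N_{f,k}(t_1,\ldots,t_k)=\sum_{x\in G}f(xt_1)\cdots f(xt_k)\qquad(t_1,\ldots,t_k\in G).
$$
Nothing is lost by fixing $t_1=1$, which gives the customary function of $k-1$ variables. For the indicator function of a set $E$ this sum counts the $x$ with $x\{t_1,\ldots,t_k\}\subseteq E$. All left translates of $f$ share one $k$-deck, and ``translate'' will always mean left translate.

Following Pebody \cite{P}, let $\rset(G)$ be the least $k\ge1$ such that the $k$-deck determines every subset of $G$ up to translation. Let $r(G)\ge\rset(G)$ be the corresponding number for nonnegative rational-valued functions. Some arithmetic restriction on the values is needed: on the cyclic group $\Z_n$ the functions $1+\cos(2\pi x/n+\theta)$ have a $k$-deck independent of $\theta$ for every $k<n$. We are concerned with the following problem.
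\begin{quotation}
For which families of finite groups are $\rset(G)$ and $r(G)$ bounded?
\end{quotation}

For abelian $G$ the difficulty comes from the zeros of $\widehat f$. When $f$ is rational-valued the zero set is invariant under Galois conjugation, and this keeps it under control. For non-abelian $G$ the Fourier coefficients are matrices. They can be singular without vanishing, and their kernels move in continuous families, so there is no finite list of supports to analyze.

The relevant parameter turns out to be the \emph{rank} of $G$. By this we mean the largest $d$ such that, for some prime $p$, a subgroup of $G$ maps onto $\Z_p^d$. (Throughout, $\Z_p$ is the cyclic group of order $p$.) By Burnside's basis theorem, the rank of a $p$-group is the least $d$ such that all its subgroups are generated by $d$ elements.

\subsection{Previous results}\label{sec:previous}

\begin{enumerate}
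\item
Alon, Caro, Krasikov and Roditty \cite{ACKR} introduced the problem for arbitrary group actions. They showed that a deck of order $O(\log|G|)$ always suffices for sets.
\item
Gr\"unbaum and Moore \cite{GM} proved that $r(\Z_n)\le 6$ for all $n$. Radcliffe and Scott \cite{RS1} also studied cyclic groups. Keleti and Kolountzakis \cite{KK} found all $n$ with $\rset(\Z_n)\le3$; for odd $n$ this was also done by Pebody \cite{P2}.
\item
Pebody \cite{P} computed $r(G)$ for every finite abelian group. Bounds in terms of the rank of an abelian group were recently given by Agulnick and Busick-Warner \cite{ABW}.
\item
Radcliffe and Scott \cite{RS2} bounded the reconstruction number of an action in terms of a normal subgroup and its quotient. An inequality of the same kind is known for separating invariants \cite{KoKr}.
\end{enumerate}

The last two items together bound $r(G)$ for solvable groups in terms of the rank \emph{and} the derived length. Each step of the derived series costs a constant factor. This leaves out even very simple families of $p$-groups. For odd $p$ and $n\ge2$, the group
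\begin{equation}\label{congruence}
\Gamma(p,n)=\{g\in\SL_2(\Z/p^n\Z):\ g\equiv1\bmod p\}
\end{equation}
has rank $3$ and derived length about $\log_2n$. All the bounds we know of for these groups tend to infinity with $n$.

\subsection{New results}\label{sec:new}

In \S\ref{sec:pgroups} we solve the boundedness problem for $p$-groups, uniformly in $p$. We prove the following.
\begin{enumerate}
\item
Every finite $p$-group of rank $d\ge1$ has $r(G)\le(6d)^{5d}$ (Theorem \ref{main}).
\item
Every finite group of rank $d$ has $\rset(G)\ge\lfloor d/2\rfloor$ (Theorem \ref{lower}).
\end{enumerate}

\begin{corollary}\label{summary}
For a family of groups of prime power order, the prime being allowed to vary, the following are equivalent: $\rset(G)$ is bounded; $r(G)$ is bounded; the rank of $G$ is bounded.
\end{corollary}

The upper bound is not confined to the action of $G$ on itself. It holds for subsets of any finite $G$-set, which is the setting of \cite{ACKR}. It also says that in every representation of $G$ over $\Q$ the orbits are separated by invariant polynomials of degree at most $(6d)^{5d}$ (Remark \ref{actions}). By contrast, separating complex orbits requires degree at least the largest order of an element of $G$.

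In \S\ref{sec:other} we extend Corollary \ref{summary} to all finite groups whose orders involve a fixed finite set of primes (Theorem \ref{pi}). We extend it also to solvable groups with boundedly many non-abelian Sylow subgroups (Theorem \ref{solvable}). Finally, a pro-$p$ group is $p$-adic analytic if and only if a deck of some fixed order determines all its clopen subsets (Corollary \ref{analytic}). We do not settle the problem for all finite groups; see Question \ref{open}.

The key to the upper bound is Lemma \ref{key}, which replaces the descent along the derived series by a single step. Fourier analysis on one abelian normal subgroup produces a function that is a point mass on one orbit of that subgroup and is $p$-integral everywhere. Reduction modulo $p$ then shows that the translates of this function span more than half of all functions.

The proof uses the theory of powerful $p$-groups of Lubotzky and Mann \cite{LM}, and the graded group algebra of Jennings \cite{J} and Lazard \cite{L}. The idea that information passes in characteristic $p$ from abelian subgroups to the whole group comes from Chouinard's theorem \cite{Ch} and its form for norm maps \cite{AG}, although neither result is used here.

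\section{For which $p$-groups a deck of bounded order determines a set}\label{sec:pgroups}

\subsection{Positive results}\label{sec:positive}

This subsection is devoted to the following theorem.

\begin{theorem}\label{main}
If $G$ is a finite $p$-group of rank $d\ge1$, then $r(G)\le(6d)^{5d}$.
\end{theorem}

We begin by recasting the problem as one of interpolation.

\begin{definition}
Let $X$ be a finite $G$-set. A \emph{coordinate system} on $X$ is a $G$-invariant subspace $\cF\subseteq\Q^X$ which contains the constants and separates the points of $X$. We write $\cF^k$ for the span of all pointwise products of $k$ members of $\cF$, and $\cF^0$ for the constants.
\end{definition}

The spaces $\cF^k$ are $G$-invariant and increase with $k$. A vector space over $\Q$ is not a finite union of proper subspaces, so every coordinate system contains an injective function.

\begin{lemma}\label{reform}
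The number $r(G)$ is the least $k\ge1$ with the following property: for every coordinate system $\cF$ on a finite $G$-set, the $G$-invariant functions in $\cF^k$ separate the orbits.
\end{lemma}

\begin{proof}
Assume that $k$ has this property, and let $f,f'$ be nonnegative rational-valued functions with the same $k$-deck. Summing the deck over all its variables shows that $\sum f=\sum f'$, and we may assume that this number is not zero. Summing over some of the variables then gives $N_{f,j}=N_{f',j}$ for all $j\le k$.

Let $X$ consist of all translates of $f$ and $f'$. Let $\cF$ be spanned by the constants and the evaluations $\epsilon_t:h\mapsto h(t)$, $t\in G$. The invariant functions in $\cF^k$ are spanned by the $G$-averages of the products $\epsilon_{t_1}\cdots\epsilon_{t_j}$ with $j\le k$. Such an average takes the value $|G|^{-1}N_{h,j}(t_1,\ldots,t_j)$ at $h\in X$. Hence the invariant functions do not distinguish $f$ from $f'$, and so $f$ and $f'$ lie in one orbit.

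Conversely, let $k=r(G)$, let $\cF$ be a coordinate system on $X$, and let $x,y\in X$ lie in different orbits. Choose an injective nonnegative $F\in\cF$. The functions $g\mapsto F(g^{-1}x)$ and $g\mapsto F(g^{-1}y)$ have disjoint ranges, so they are not translates. Their $k$-decks therefore differ at some $(t_1,\ldots,t_k)$. This means that the invariant function
$$
z\mapsto\sum_{g\in G}\prod_{i=1}^kF(t_i^{-1}g^{-1}z),
$$
which belongs to $\cF^k$, distinguishes $x$ from $y$.
\end{proof}

\begin{remark}\label{actions}
Apply the lemma to the union of two orbits in a representation of $G$ over $\Q$, with $\cF$ the affine functions. It shows that invariant polynomials of degree at most $r(G)$ separate the orbits. In particular, if $G$ acts on a finite set $Y$, then a set $E\subseteq Y$ is determined up to the action by the numbers $|\{g\in G:gT\subseteq E\}|$ for $T\subseteq Y$ with $|T|\le r(G)$.
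\end{remark}

The next argument is familiar from the moment problem.

\begin{lemma}\label{interp}
Let $\cF$ be a coordinate system on $X$ and let $O$ be an orbit. Suppose that every rational-valued function on $O$ is the restriction of a member of $\cF^k$. Then the invariant functions in $\cF^{2k+2}$ separate $O$ from every other orbit.
\end{lemma}

\begin{proof}
Fix $x\in O$. Choose $\delta\in\cF^k$ which equals $1$ at $x$ and $0$ on the rest of $O$, and choose an injective $F\in\cF$ with $F(x)=0$. The $G$-averages of $\delta^2$ and $\delta^2F^2$ belong to $\cF^{2k+2}$, and their values on $O$ are $1/|O|$ and $0$. If the first average is nonzero on another orbit, then the second is positive there. So one of them separates the two orbits.
\end{proof}

Part (i) of the following lemma is the inequality of \cite{RS2,KoKr} mentioned above, in the form that we need.

\begin{lemma}\label{ext}
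\begin{itemize}
\item[(i)] If $H$ is a normal subgroup of $G$, then $r(G)\le r(H)\,r(G/H)$.
\item[(ii)] A group of order $p^e$ has $r(G)\le4^e$.
\item[(iii)] Every finite group has $r(G)\le2|G|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\cF$ be a coordinate system on $X$. By Lemma \ref{reform}, the $H$-invariant functions in $\cF^{r(H)}$ form a coordinate system on the $G/H$-set $X/H$ of $H$-orbits. Apply Lemma \ref{reform} to this system.

(ii) By (i) it suffices to treat $\Z_p$. If $O$ is an orbit with $p$ points, then $\Q^O$ modulo the constants is an irreducible module, because the $p$-th cyclotomic polynomial is irreducible. Hence $\cF$ restricts onto $\Q^O$ for every orbit $O$. Use Lemma \ref{interp} with $k=1$.

(iii) Lagrange interpolation in an injective member of $\cF$ lets us use Lemma \ref{interp} with $k=|G|-1$.
\end{proof}

For a finite $p$-group $G$ and $i\ge0$, let $G_i$ be the subgroup generated by the $p^i$-th powers. The group is \emph{powerful} if $[G,G]\le G_1$ for odd $p$, or if $[G,G]\le G_2$ for $p=2$. We quote the following standard results; see \cite[Proposition 1.16 and Theorems 2.7 and 2.13]{DDMS}, where the indexing is shifted by one.

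\medskip\noindent
{\bf Theorem on powerful groups} \cite{LM,DDMS}.
{\it
\begin{itemize}
\item[(a)] Let $G$ be a powerful finite $p$-group and let $i,j\ge0$. Then $G_i$ is powerful, $(G_i)_j=G_{i+j}$ and $[G_i,G_j]\le G_{i+j+1}$. The quotient $G_i/G_{i+1}$ is elementary abelian, and $x\mapsto x^{p^j}$ induces a homomorphism from it onto $G_{i+j}/G_{i+j+1}$.
\item[(b)] A finite $p$-group of rank $d\ge1$ has a powerful characteristic subgroup of index at most $p^{d(\lceil\log_2d\rceil+1)}$.
\end{itemize}
}

For the rest of this subsection fix $d\ge1$ and put $m=\lceil\log_2d\rceil+1$, so that
$$
2d\le2^m<4d.
$$

\begin{definition}
A finite $p$-group $G$ is \emph{nearly abelian} if it is powerful, has rank at most $d$, and satisfies $[G_i,G_i]\le G_{i+m}$ for all $i\ge0$.
\end{definition}

This property passes to quotients and to the subgroups $G_j$. It puts no bound on the derived length. Theorem \ref{main} will be an easy consequence of the following.

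\begin{proposition}\label{saturation}
Let a nearly abelian group $G$ act transitively on $X$, and let $\cF$ be a coordinate system on $X$. Then $\cF^k=\Q^X$ for $k=(8d+2)^d-1$.
\end{proposition}

We first collect some elementary facts. The first is a linear version of the observation that $S+S$ is the whole group when $S$ contains more than half of it.

\begin{fact}\label{half}
Let $G$ act transitively on $X$, and let $\cB\subseteq\Q^X$ be an invariant subspace with $\dim\cB>|X|/2$. Then the products of two members of $\cB$ span $\Q^X$.
\end{fact}

\begin{proof}
Otherwise the orthogonal complement of the span of these products is a nonzero invariant subspace. By transitivity it does not vanish identically at any point, so it contains a function $\Delta$ without zeros. Multiplication by $\Delta$ embeds $\cB$ in $\cB^\perp$. Hence $\dim\cB\le|X|-\dim\cB$, contrary to the hypothesis.
\end{proof}

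\begin{fact}\label{monomials}
Let $J\subseteq\Fp[y_1,\ldots,y_s]$ be a homogeneous ideal containing $y_1^q,\ldots,y_s^q$. If the quotient by $J$ is nonzero in degree $s(q-1)-e$, then its dimension is at least $q^s(1-e/q)$.
\end{fact}

\begin{proof}
Fix a monomial order. The monomials outside the initial ideal of $J$ form a homogeneous basis of the quotient, and this set of monomials is closed under taking divisors. One of them has degree $s(q-1)-e$. Write it as $\prod_iy_i^{q-1-e_i}$, where $0\le e_i<q$ and $\sum e_i=e$. It has $\prod_i(q-e_i)\ge q^s(1-e/q)$ divisors.
\end{proof}

Now let a nearly abelian group $G$ act transitively on $X$. Fix a point $o\in X$ with stabilizer $K$. The subgroups $G_i$ are normal, so each $G_i$-orbit is the union of the same number $p^{s_i}$ of $G_{i+1}$-orbits. This number is the order of the elementary abelian group
$$
V_i=G_i/(K\cap G_i)G_{i+1}.
$$
We call $(s_0,s_1,\ldots)$ the \emph{profile} of the action.

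\begin{fact}\label{profile}
The map $x\mapsto x^{p^j}$ induces a homomorphism from $V_i$ onto $V_{i+j}$. Consequently $d\ge s_0\ge s_1\ge\cdots$. The action of $G_j$ on each of its orbits has profile $(s_j,s_{j+1},\ldots)$. The action of $G$ on $X/G_j$ has profile $(s_0,\ldots,s_{j-1},0,\ldots)$.
\end{fact}

\begin{proof}
The power map sends $K\cap G_i$ into $K\cap G_{i+j}$, so the first statement follows from part (a) of the quoted theorem. The last two statements follow from $(G_j)_i=G_{i+j}$ and the description of the $s_i$ by orbits.
\end{proof}

Call the action \emph{balanced} if its profile is $(s,\ldots,s,0,0,\ldots)$ for some $s\ge1$. This is the main case, and the next three statements concern it.

\begin{notation}\label{setup}
Let $G$ be nearly abelian and act faithfully and transitively on $X$. Suppose that the action is balanced, with $a\ge1$ entries of the profile equal to $s$. Put
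$$
q=p^a,\qquad b=\max(0,a-m),\qquad n=p^{a-b},\qquad A=G_b,\qquad Z=G_{a-1}.
$$
Then $|X|=q^s$. The orbits of $G_a$ are single points, so $G_a=1$. Let $O=Ao$. Choose $g_1,\ldots,g_s\in G$ whose images form a basis of $V_0$, and put $h_i=g_i^{p^b}$. Finally, $\Zloc$ is the ring of rational numbers with denominator prime to $p$.
\end{notation}

\begin{fact}\label{structure}
The normal subgroup $A$ is abelian, of exponent dividing $n$. The subgroup $Z\le A$ is central in $G$ and isomorphic to $\Z_p^s$, and $Z\cap K=1$. The group $\bar A=A/(A\cap K)$ is isomorphic to $\Z_n^s$, with the images of $h_1,\ldots,h_s$ as a basis. The elements of $\bar A$ of order dividing $p$ form the image of $Z$.
\end{fact}

\begin{proof}
Since $b+m\ge a$, we have $[A,A]\le G_{b+m}=1$. The $n$-th powers of elements of $A$ lie in $G_a=1$. Also $[Z,G]\le G_a=1$. A central element that fixes $o$ fixes every point, so $Z\cap K=1$ and $Z\cong V_{a-1}\cong\Z_p^s$.

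By Fact \ref{profile} the $h_i$ span $V_b=\bar A/\bar A^p$, so they generate $\bar A$. As $|\bar A|=|O|=n^s$, they form a basis. The elements of order dividing $p$ in $\bar A\cong\Z_n^s$ are the $(n/p)$-th powers, and these form the image of $(G_b)_{a-b-1}=Z$.
\end{proof}

It is easy to interpolate on the orbit $O$ of the abelian group $A$. The point of the next lemma is that this can be done by a function which is $p$-integral on the whole of $X$.

\begin{lemma}\label{peak}
In the setting of Notation \ref{setup}, let $\cF$ be a coordinate system on $X$. Then there is an $F\in\cF^{2s}$, with all its values in $\Zloc$, such that $F(o)=1$ and $F$ vanishes on the rest of $O$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $n$-th root of unity. The space $\cF\otimes\Q(\zeta)$ of $\Q(\zeta)$-valued functions is spanned by eigenfunctions of $A$. These are the nonzero functions $\phi$ such that
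$$
\phi(hx)=\chi(h)\phi(x)\qquad(h\in A,\ x\in X)
$$
for some character $\chi$ of $A$. An element of $Z$ on which all the characters that occur are trivial fixes every member of $\cF$. It therefore fixes every point of $X$, and so it is the identity. Hence we can choose eigenfunctions $\phi_1,\ldots,\phi_s$ whose characters $\chi_1,\ldots,\chi_s$ restrict to a basis of the dual group of $Z$.

The prime $p$ is totally ramified in $\Q(\zeta)$, so $R=\Zloc[\zeta]$ is a discrete valuation ring. Divide $\phi_i$ by one of its values of least valuation. It then takes values in $R$, and $\phi_i(go)=1$ for some $g\in G$. Now replace $\phi_i$ by $x\mapsto\phi_i(gx)$. This changes $\chi_i$ into $h\mapsto\chi_i(ghg^{-1})$, which has the same restriction to the central subgroup $Z$. We may thus assume that every $\phi_i$ takes values in $R$ and that
$$
\phi_i(ho)=\chi_i(h)\qquad(h\in A).
$$
In particular the $\chi_i$ are characters of $\bar A$. Their common kernel meets the image of $Z$ trivially, so by Fact \ref{structure} it is trivial. Therefore $o$ is the only point of $O$ at which all the $\phi_i$ equal $1$.

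The powers $\zeta^j$ with $0\le j<n-n/p$ form a basis of $\Q(\zeta)$ over $\Q$, and of $R$ over $\Zloc$. Let $\lambda(z)$ be the coefficient of $1$ in the expansion of $z$ in this basis, and put $u_i=\lambda\circ\phi_i$. Since $\phi_i\in\cF\otimes\Q(\zeta)$, we have $u_i\in\cF$. Since $\phi_i$ takes values in $R$, the function $u_i$ takes values in $\Zloc$. The relations
$$
\zeta^{\,n-n/p+j}=-\sum_{l=0}^{p-2}\zeta^{\,j+ln/p}\qquad(0\le j<n/p)
$$
show that $\lambda(1)=1$, that $\lambda(\zeta^{n-n/p})=-1$, and that $\lambda$ vanishes at all other $n$-th roots of unity.

It follows that on $O$ the function $u_i(u_i+1)/2$ is the indicator of $\{\phi_i=1\}$. On all of $X$ this function takes values in $\Zloc$, also when $p=2$. So
$$
F=\prod_{i=1}^s\frac{u_i(u_i+1)}{2}
$$
has the required properties.
\end{proof}

The orbit $O$ can be a very small part of $X$: its size is at most $p^{ms}$, however large $a$ is. Nevertheless a $p$-integral function that is a point mass on $O$ has many independent translates.

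\begin{lemma}\label{key}
In the setting of Notation \ref{setup}, let $\cB\subseteq\Q^X$ be an invariant subspace. Suppose that $\cB$ contains a $\Zloc$-valued function $F$ with $\sum_{x\in O}F(x)\not\equiv0\pmod p$. Then $\dim\cB>|X|/2$.
\end{lemma}

\begin{proof}
Let $\bar\cB\subseteq\Fp^X$ consist of the reductions modulo $p$ of the $\Zloc$-valued members of $\cB$. Functions that are independent modulo $p$ are independent over $\Q$, so $\dim\cB\ge\dim\bar\cB$. Let $M=\Fp X$ be the permutation module, which is dual to $\Fp^X$. Put
$$
Q=M/\bar\cB^\perp .
$$
This is an $\Fp G$-module generated by the image of $o$, and $\dim Q=\dim\bar\cB$.

Let $I$ be the augmentation ideal of $\Fp G$. In characteristic $p$ we have $1+T+\cdots+T^{n-1}=(T-1)^{n-1}$ and $h_i-1=(g_i-1)^{p^b}$. By Fact \ref{structure}, the following identity therefore holds in $M$:
$$
\sum_{x\in O}x=\prod_{i=1}^s(1+h_i+\cdots+h_i^{n-1})\,o=\prod_{i=1}^s(g_i-1)^{q-p^b}\,o .
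$$
By the hypothesis on $F$, this element does not lie in $\bar\cB^\perp$. Hence $I^DQ\ne0$ for $D=s(q-p^b)$. Since $I$ is nilpotent, it follows that
\begin{equation}\label{deep}
I^DQ/I^{D+1}Q\ne0 .
\end{equation}

Next we observe that the graded algebra $\gr\Fp G=\bigoplus_jI^j/I^{j+1}$ is commutative. The elements $g$ with $g-1\in I^3$ form a subgroup of $G$. This subgroup contains all $p$-th powers if $p$ is odd, and all fourth powers if $p=2$. As $G$ is powerful, it contains $[G,G]$. Thus for all $g,h\in G$,
$$
(g-1)(h-1)-(h-1)(g-1)=hg\,(g^{-1}h^{-1}gh-1)\in I^3 .
$$
So the elements of degree one commute, and they generate the algebra.

The map $g\mapsto g-1$ is a homomorphism from $G$ to the additive group $I/I^2$. It is trivial on $G_1$ and its image spans. Since $G$ is generated by $g_1,\ldots,g_s$, $K$ and $G_1$, the space $I/I^2$ is spanned by the classes $y_i$ of $g_i-1$ together with the classes of $\kappa-1$ for $\kappa\in K$.

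Consider the graded module $\gr Q=\bigoplus_jI^jQ/I^{j+1}Q$. It is generated over $\gr\Fp G$ by the class of $o$. The classes of $\kappa-1$ annihilate this generator, and so, by commutativity, they annihilate the whole module. Moreover $y_i^q=0$, because $(g_i-1)^q=g_i^q-1=0$. Therefore
$$
\gr Q\cong\Fp[y_1,\ldots,y_s]/J
$$
for a homogeneous ideal $J$ containing $y_1^q,\ldots,y_s^q$.

By \eqref{deep} we can apply Fact \ref{monomials} with $e=s(q-1)-D=s(p^b-1)$. If $b=0$, then $e=0$. Otherwise $q/p^b=p^m\ge2d\ge2s$. In both cases $e/q<1/2$, and so
$$
\dim\cB\ge\dim Q=\dim\gr Q>q^s/2=|X|/2 .\qedhere
$$
\end{proof}

\begin{corollary}\label{balanced}
Suppose that a nearly abelian group acts transitively on $X$ and that the action is balanced. Then $\cF^{4d}=\Q^X$ for every coordinate system $\cF$ on $X$.
\end{corollary}

\begin{proof}
Replacing the group by its image in the symmetric group of $X$ does not change the profile, so we may use Notation \ref{setup}. Lemmas \ref{peak} and \ref{key} give $\dim\cF^{2s}>|X|/2$. Fact \ref{half} then gives $\cF^{4s}=\Q^X$, and $s\le d$.
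\end{proof}

A general action is built from at most $d$ balanced ones.

\begin{proof}[Proof of Proposition \ref{saturation}]
Let $\nu$ be the number of distinct nonzero values in the profile. By Fact \ref{profile}, $\nu\le d$. We show by induction on $\nu$ that
$$
\cF^{k_\nu}=\Q^X,\qquad\text{where }k_\nu=(8d+2)^\nu-1 .
$$
If $\nu=0$, then $X$ is a single point and there is nothing to prove.

Let $\nu\ge1$, and let $j$ be the first index at which the profile takes its smallest nonzero value. By Fact \ref{profile}, the nearly abelian group $G_j$ acts in a balanced way on each of its orbits. By Corollary \ref{balanced}, $\cF^{4d}$ restricts onto the space of all functions on each $G_j$-orbit.

Let $\cF'$ be the space of $G_j$-invariant functions in $\cF^{8d+2}$. By Lemma \ref{interp}, applied to the group $G_j$, it separates the $G_j$-orbits. It is $G$-invariant because $G_j$ is normal. So $\cF'$ is a coordinate system on $X/G_j$, and the profile of this $G$-set has $\nu-1$ distinct nonzero values. By induction, the indicator function of each $G_j$-orbit lies in $(\cF')^{k_{\nu-1}}\subseteq\cF^{(8d+2)k_{\nu-1}}$.

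Given $x\in X$, multiply the indicator function of $G_jx$ by a member of $\cF^{4d}$ which equals $1$ at $x$ and $0$ on the rest of $G_jx$. The product is the indicator function of $\{x\}$. Since $(8d+2)k_{\nu-1}+4d\le k_\nu$, it belongs to $\cF^{k_\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By part (b) of the quoted theorem, $G$ has a powerful characteristic subgroup $P$ of index at most $p^{dm}$. Let $H=P_m$. It is normal in $G$. Each $P_i/P_{i+1}$ has order at most $p^d$, so $|G/H|\le p^{2dm}$. The group $H$ is powerful and has rank at most $d$. Moreover
$$
[H_i,H_i]=[P_{m+i},P_{m+i}]\le P_{2m+2i+1}\le P_{2m+i}=H_{i+m},
$$
so $H$ is nearly abelian.

Proposition \ref{saturation} and Lemmas \ref{interp} and \ref{reform} give $r(H)\le2(8d+2)^d\le(20d)^d$. Lemma \ref{ext}(ii) gives $r(G/H)\le4^{2dm}=(2^m)^{4d}<(4d)^{4d}$. By Lemma \ref{ext}(i),
$$
r(G)\le(20d)^d(4d)^{4d}=(5120\,d^5)^d<(6d)^{5d}.\qedhere
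$$
\end{proof}

\subsection{Negative results}\label{sec:negative}

The lower bound is elementary. It uses hyperplanes in general position, which are the usual obstruction to the Helly property for cosets \cite{DS}. For functions, lower bounds of this kind are contained in \cite{P}.

\begin{theorem}\label{lower}
Every finite group $G$ of rank $d$ has $\rset(G)\ge\lfloor d/2\rfloor$.
\end{theorem}

\begin{proof}
We first note that two nonempty sets which have the same $k$-deck and are not translates keep both properties when they are pulled back from a quotient. They also keep them when they are moved from a subgroup $H$ to the whole group. Indeed, a pattern that fits into a subset of $H$ is a translate of a pattern in $H$, and a translation between two nonempty subsets of $H$ lies in $H$.

The theorem is trivial for $d\le3$. So it suffices to find, for each $e\ge2$, two subsets of $\Z_p^e\times\Z_p^e$ which have the same $e$-deck and are not translates. We use additive notation.

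Let $\ell_i(x)=x_i$ for $1\le i\le e$, and let $\ell_0(x)=x_1+\cdots+x_e$. Any $e$ of these $e+1$ forms are linearly independent. Let $b_0=0$ and let $b_1,\ldots,b_e$ be the standard basis of $\Z_p^e$. For $c\in\{0,1\}$ put
$$
E_c=\{(x,b_0):\ell_0(x)=c\}\ \cup\ \bigcup_{i=1}^e\{(x,b_i):\ell_i(x)=0\}.
$$
Fix a pattern $T$ of at most $e$ points and fix $y\in\Z_p^e$. The condition $(x,y)+T\subseteq E_c$ either fails for all $x$ and both values of $c$, or is a system of equations in $x$ involving at most $e$ of the forms $\ell_i$. These forms are independent, so a translation of $x$ turns the system for $c=1$ into the system for $c=0$. Hence $E_0$ and $E_1$ have the same $e$-deck.

Suppose that $E_1=(u,v)+E_0$. Then translation by $v$ preserves $\{b_0,\ldots,b_e\}$. If $v\ne0$, then $v=b_i$ for some $i\ge1$; but $b_i+b_j$ is not in this set when $j\ne0,i$. So $v=0$. Now $\ell_i(u)=0$ for all $i\ge1$, while $\ell_0(u)=1$, which is impossible.
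\end{proof}

Theorems \ref{main} and \ref{lower} together prove Corollary \ref{summary}.

\section{Other finite groups and pro-$p$ groups}\label{sec:other}

Recall that the Fitting subgroup $\Fit(G)$ of a finite group is the direct product, over all primes $p$, of the largest normal $p$-subgroups $O_p(G)$. It is also the intersection of the centralizers of the chief factors of $G$ \cite[III.4.3]{Hu}. Passing to a subgroup or to a quotient does not increase the rank.

\begin{theorem}\label{pi}
Let $\pi$ be a finite set of primes. For a family of finite groups whose orders have all their prime factors in $\pi$, the following are equivalent: $\rset(G)$ is bounded; $r(G)$ is bounded; the rank of $G$ is bounded.
\end{theorem}

\begin{proof}
In view of Theorem \ref{lower}, it remains to bound $r(G)$ in terms of $\pi$ and the rank $d$ of $G$. In this proof ``bounded'' means bounded in terms of $\pi$ and $d$.

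We use a well-known consequence of the classification of finite simple groups: only finitely many simple groups have orders with all prime factors in $\pi$. A chief factor of $G$ is a direct power $T^j$ of a simple group. It contains $\Z_p^j$ for some $p$, so $j\le d$. Hence the chief factors have bounded order, and their centralizers have bounded index.

The group $G$ is generated by one Sylow subgroup for each prime in $\pi$, and so by $d|\pi|$ elements. It therefore has only a bounded number of subgroups of each bounded index. It follows that $\Fit(G)$ has bounded index. By Lemma \ref{ext} and Theorem \ref{main},
$$
r(G)\le2\,|G:\Fit(G)|\,(6d)^{5d|\pi|}.\qedhere
$$
\end{proof}

For solvable groups the primes need not be fixed, and the classification is not needed.

\begin{theorem}\label{solvable}
For every $d\ge1$ there is a constant $C_d$ with the following property. Let $G$ be a finite solvable group of rank at most $d$, and let $w$ be the number of primes $p$ for which $O_p(G)$ is non-abelian. Then
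$$
r(G)\le C_d\,(6d)^{5dw}.
$$
\end{theorem}

\begin{proof}
An abelian group of rank at most $d$ is a product of at most $d$ cyclic groups. By the theorem of Gr\"unbaum and Moore (item 2 of \S\ref{sec:previous}) and Lemma \ref{ext}(i), its reconstruction number is at most $6^d$. Together with Theorem \ref{main} this gives $r(\Fit(G))\le6^d(6d)^{5dw}$.

The chief factors of $G$ are elementary abelian of rank at most $d$. So $G/\Fit(G)$ embeds in a direct product of solvable linear groups of degree at most $d$. By Zassenhaus' theorem \cite{Z}, the derived length of a solvable linear group of degree at most $d$, over any field, is at most a number $z(d)$. Applying Lemma \ref{ext}(i) along the derived series gives $r(G/\Fit(G))\le6^{dz(d)}$. We may take $C_d=6^{d(z(d)+1)}$.
\end{proof}

On a profinite group the $k$-deck is defined by integrating with respect to Haar measure.

\begin{corollary}\label{analytic}
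A pro-$p$ group $\Gamma$ is $p$-adic analytic if and only if there is a $k$ such that any two clopen subsets of $\Gamma$ with the same $k$-deck are translates of each other.
\end{corollary}\begin{proof}
A pro-$p$ group is $p$-adic analytic exactly when its finite continuous quotients have bounded rank \cite{L,LM}; see \cite[Chapters 3 and 8]{DDMS}. Any two clopen sets are pulled back from a common finite quotient. They have the same $k$-deck, or are translates, if and only if the same is true of their images there. Now apply Corollary \ref{summary} to the family of these quotients.
\end{proof}

Our results leave the following open.

\begin{question}\label{open}
Is $r(G)$, or at least $\rset(G)$, bounded in terms of the rank for all finite groups?
\end{question}

Two test cases are the products $\prod_{p\in\pi}\Gamma(p,n)$ of the groups \eqref{congruence}, with $n$ and $|\pi|$ both large, and the groups $\SL_2(\Fp)$. Lemma \ref{key} handles one prime at a time in the first case, and it does not apply in the second. We also do not know the true growth in $d$ for $p$-groups, and we do not expect the bound of Theorem \ref{main} to be close to it.

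\end{document}
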